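\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Reg}{\mathcal{R}_N}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{Causal Secure State Estimation: Optimal Regret and the Exact Error Region under Sensor Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real-time state estimation in a linear Gaussian system when an adversary controls an unknown set of sensors. Under sparse observability, we give a causal estimator whose expected total squared error over $N$ steps is within $O(\log N)$ of that of the Kalman filter which knows the attacked set, and we show that this order is optimal. We then drop the observability assumption and determine, for every system, exactly which prediction errors can be guaranteed; the answer is given by a family of semidefinite programs. Finally, for stable sparse observable systems, we attain the optimal prediction error in polynomial time.
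\end{abstract}

\section{Introduction}
A controller whose sensors may be compromised needs state estimates that are accurate and that arrive on time. In this paper we ask how accurate such estimates can be when up to $k$ of the $p$ sensors of a noisy linear system report arbitrary values.

Earlier work can be sorted by its noise model. Without noise, the state can be recovered exactly if and only if the system stays observable after any $2k$ sensors are removed \cite{Fawzi,ST,Chong}. This property is called sparse observability. The reconstruction problem is NP-hard in general \cite{Mao}. With bounded noise, Nakahira and Mo \cite{NM} showed that the weaker property of sparse detectability is necessary and sufficient for a finite error, and gave upper bounds on that error. With Gaussian noise, the real-time estimators of \cite{LMG,LM} agree with the Kalman filter with a certain probability when there is no attack, and remain stable under attack. An optimal estimator for a static state, under a large-deviation criterion, is given in \cite{Ren}.

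The closest work is that of Mishra, Shoukry, Karamchandani, Diggavi and Tabuada \cite{Mishra15,Mishra17}. To our knowledge it gives the best known guarantee on the squared error under attack. Assuming sparse observability, they show that the average error over a long window can be made, with high probability, at most $\epsilon$ more than that of the Kalman filter on the worst set of $p-k$ sensors. Their algorithm runs $\binom pk$ Kalman filters and selects one \emph{after} the window has ended, so its estimate of the state at time $t$ depends on later outputs. The following example shows what changes when estimates are due immediately.

\begin{example}\label{ex:three}
As in \cite{Mishra15}, let three identical sensors observe a random walk, and let $k=1$. Suppose sensors $1$ and $2$ report the same values for a long time. One is copying the other, but we cannot tell which. The adversary can wait until the good one has an unusually large noise sample, and then report its mirror image. Whatever we output next is far from the Kalman estimate in one of the two scenarios. We show that this costs order $\log N$ in a window of length $N$, and that no attack need cost more. The idea behind the second claim is that the hypotheses ``$\{1,3\}$ is good'' and ``$\{2,3\}$ is good'' both trust sensor $3$, which can therefore settle bets between them.
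\end{example}

Our contributions are the following.
\begin{itemize}
\item Under the assumptions of \cite{Mishra15}, we give a causal estimator, for prediction and for filtering, with regret $O(\log N)$ against the Kalman filter on the \emph{actual} good sensors. We prove a matching lower bound for prediction.
\item With no observability assumption, we characterize the achievable prediction errors exactly. They can be strictly worse than the Kalman benchmark.
\item For stable sparse observable systems, we give a causal predictor that runs in polynomial time and has regret $\tO(\sqrt N)$. It tests individual sensors and never searches over subsets.
\end{itemize}

Section~\ref{sec:setup} describes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:obs}, \ref{sec:general} and~\ref{sec:poly} present the three algorithms. The longer analyses are in the Appendix.

\section{Setup}\label{sec:setup}
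\subsection{System model}
For $t\ge0$, the state $x(t)\in\R^n$ and the output $y(t)\in\R^p$ satisfy
\begin{equation}\label{eq:model}
x(t+1)=Ax(t)+w(t),\qquad y(t)=Cx(t)+v(t)+\phi(t).
\end{equation}
The vectors $x(0)\sim\mathcal N(0,\Pi)$, $w(t)\sim\mathcal N(0,\sigma_w^2\mathbf I)$ and $v(t)\sim\mathcal N(0,\sigma_v^2\mathbf I)$ are all independent, with $\Pi\succ0$ and $\sigma_w,\sigma_v>0$. The $i$th row of $C$ is $c_i^T$. For a sensor set $I$, the corresponding rows of $C,y,v$ are $C_I,y_I,v_I$.

Fix $k<p$, and let $\cS$ be the family of sets of at least $p-k$ sensors. The adversary chooses a \emph{good set} $s\in\cS$, unknown to the estimator, and an attack with $\phi_i\equiv0$ for $i\in s$. The letters $r,r'$ denote arbitrary members of $\cS$. The letter $K$ denotes constants that depend only on the system and $k$; its value may change from line to line.

\subsection{State estimation: prediction and filtering}
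A \emph{causal predictor} computes $\hat x(t)$ from $y(0),\dots,y(t-1)$. A \emph{causal filter} may also use $y(t)$. When $(A,C_I)$ is detectable, the steady-state Kalman predictor on $I$ is
\[
\hat x_I(t+1)=A\hat x_I(t)+L_I\big(y_I(t)-C_I\hat x_I(t)\big),\qquad \hat x_I(0)=0 .
\]
The matrix $\Phi_I=A-L_IC_I$ is stable, and the attack-free steady-state error covariance satisfies \cite{Kailath}
\begin{equation}\label{eq:lyap}
P_I^*=\Phi_IP_I^*\Phi_I^T+\sigma_w^2\mathbf I+\sigma_v^2L_IL_I^T .
\end{equation}
Put $P_{opt,I}=\tr P^*_I$. The Kalman filtering estimate is $\hat x_I(t)+\bar L_I(y(t)-C\hat x_I(t))$, where the gain $\bar L_I\in\R^{n\times p}$ has zero columns outside $I$. Its attack-free steady-state mean squared error is $F_{opt,I}$.

Let $\hat x^{\rm or}$ be the Kalman estimate (prediction or filtering, as appropriate) on the good set $s$. For a known window $G=\{t_1,\dots,t_1+N-1\}$, the \emph{regret} is
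\[
\Reg=\sum_{t\in G}\Big(|x(t)-\hat x(t)|^2-|x(t)-\hat x^{\rm or}(t)|^2\Big).
\]
We take $t_1=0$ except in Theorem~\ref{thm:ach}, where $t_1$ is arbitrary.

\subsection{Causal knowledge assumptions}
As in \cite{Mishra15}, the adversary may know the whole past but cannot foresee the noise. We express this by a filtration $(\cF_t)$ with two properties. First, $x(0)$ and all $w(t'),v_s(t'),y(t')$ with $t'<t$ are $\cF_t$-measurable. Second, $(w(t'),v_s(t'))_{t'\ge t}$ is independent of $\cF_t$. This formalizes (A1) and (A2) of \cite{Mishra15}. For filtering we also require $y_i(t)$ to be $\cF_t$-measurable for $i\notin s$, which formalizes (A3) and (A4). All attacks below are assumed to obey these rules and are otherwise arbitrary.

\subsection{Sparse observability and detectability conditions}
Let $O_I$ stack $C_I,C_IA,\dots,C_IA^{n-1}$, and let $Y_I(t)$ stack $y_I(t),\dots,y_I(t+n-1)$. The unobservable subspace is $\cU_I=\ker O_I$, with $\cU_\emptyset=\R^n$.

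The \emph{sparse observability condition} is that $\cU_{r\cap r'}=\{0\}$ for all $r,r'\in\cS$. This is the condition $\theta\le p-2k$ of \cite{Mishra15}. The \emph{sparse detectability condition} is that $A$ is stable on every $\cU_{r\cap r'}$.

\section{Main results}\label{sec:main}
We begin with sparse observable systems.

\begin{theorem}[\textbf{Achievability}]\label{thm:ach}
Assume the sparse observability condition. For every window of length $N\ge2$, there are a causal predictor and a causal filter such that, for every good set, every attack and every $\delta\in(0,1)$,
\[
\E\,\Reg\le K\log N,\qquad \Pb\Big(\Reg>K\log N\,\log\frac2\delta\Big)\le\delta+N^{-2}.
\]
\end{theorem}

The oracle's average prediction error tends to $P_{opt,s}$ in probability, and $P_{opt,s}\le\max_{|r|=p-k}P_{opt,r}$. The same holds for filtering. Hence Theorem~\ref{thm:ach} implies \cite[Theorem~1]{Mishra15}. It also shows that security has no asymptotic cost when nothing is attacked, since $s$ is then the set of all sensors.

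\begin{theorem}[\textbf{Impossibility}]\label{thm:imp}
Let $n=1$, $A\ne0$, $c_i=1$ for all $i$, $k\ge1$ and $p\ge2k+1$. Let $\Pi$ be the steady-state prediction error variance for $p-k$ sensors, and let $L=A\Pi/((p-k)\Pi+\sigma_v^2)$. For every causal predictor there are a good set and an attack with
\[
\E\,\Reg\ge(1-o(1))\,L^2\sigma_v^2\log N .
\]
\end{theorem}

\begin{IEEEproof}
Take a set $I$ of $p-k-1$ sensors other than $1$ and $2$. Put $r=I\cup\{1\}$ and $r'=I\cup\{2\}$. All remaining sensors report zero.

Suppose the good set is $r$. Write $y_1(t)=\mu(t)+\sigma g(t)$, where $\mu(t)$ and $\sigma^2\ge\sigma_v^2$ are the conditional mean and variance of $y_1(t)$ given $y_I(t)$ and the past of $y_r$. The $g(t)$ are i.i.d.\ standard Gaussian and independent of the innovations $y_I(t)-C_I\hat x_r(t)$. Let $\tau$ be the first time at which $g(t)^2\ge\log N$. Each time qualifies with probability $N^{-1/2+o(1)}$, so $\Pb(\tau\le N-2)\to1$. Sensor $2$ copies sensor $1$ before $\tau$, reports $\mu(\tau)-\sigma g(\tau)$ at $\tau$, and reports zero afterwards. When the good set is $r'$, use the same attack with sensors $1$ and $2$ exchanged.

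Changing the sign of $g(\tau)$ preserves $\tau$ and the law of the sequence $g$. Hence $(\tau,y(0),\dots,y(\tau))$ has the same law in the two scenarios. In each of them $y$ is a causal function of $y_s$, so $\hat x_s(t)$ is the conditional mean of $x(t)$ given all past outputs. Thus $\E\,\Reg=\sum_{t<N}\E|\hat x(t)-\hat x_s(t)|^2$. Keep only the term $t=\tau+1$. At that time $|\hat x_r-\hat x_{r'}|=2|L\sigma g(\tau)|$, and so
\[
|\hat x-\hat x_r|^2+|\hat x-\hat x_{r'}|^2\ge2L^2\sigma_v^2\log N .
\]
The two expected regrets therefore add up to at least $2L^2\sigma_v^2\log N\cdot\Pb(\tau\le N-2)$.
\end{IEEEproof}

We now turn to arbitrary systems, and use the error criterion of \cite{Mishra15}. A vector $D=(D_r)_{r\in\cS}\in[0,\infty)^{\cS}$ is \emph{achievable} if, for all $\epsilon,\delta>0$ and all large $N$, there is a causal predictor such that
\begin{equation}\label{eq:crit}
\Pb\Big(\frac1N\sum_{t<N}|x(t)-\hat x(t)|^2\le D_s+\epsilon\Big)\ge1-\delta
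\end{equation}
for every good set $s$ and every attack.

Let $T\subseteq\cS$ be nonempty. A \emph{coupling of $T$} consists of matrices $P_r\succeq0$, $r\in T$, and a centered Gaussian vector $\zeta$. The components of $\zeta$ are scalars $\nu_i$, $i\in\bigcup_{r\in T}r$, and vectors $\eta_r\in\R^n$, $r\in T$. Writing $\nu_r=(\nu_i)_{i\in r}$, we require for all $r,r'\in T$ that
\begin{align}
\Cov\begin{bmatrix}\eta_r\\ \nu_r\end{bmatrix}
&=\begin{bmatrix}AP_rA^T+\sigma_w^2\mathbf I-P_r&AP_rC_r^T\\ C_rP_rA^T&C_rP_rC_r^T+\sigma_v^2\mathbf I\end{bmatrix},\label{eq:c1}\\
\eta_r-\eta_{r'}&\in\cU_{r\cap r'}\quad\text{almost surely}.\label{eq:c2}
\end{align}
A coupling describes one output process, with innovation $\nu$, that the adversary can produce from every good set in $T$. In scenario $r$, $\eta_r$ is the update of the state estimate and $P_r$ is the uncertainty that remains. For a probability vector $\lambda$ on $T$, define
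\begin{equation}\label{eq:V}
V_T(\lambda)=\max_{\text{couplings of }T}\Big\{\sum_{r\in T}\lambda_r\tr P_r+\frac12\sum_{r,r'\in T}\lambda_r\lambda_{r'}\sum_{j\ge0}\E|A^j(\eta_r-\eta_{r'})|^2\Big\}.
\end{equation}
Under sparse detectability the series converges, and \eqref{eq:V} is a finite-dimensional semidefinite program in $(P_r)$ and $\Cov\zeta$. Its feasible set is compact. Indeed, \eqref{eq:c1} and \eqref{eq:lyap} give
\[
0\preceq\Cov(\eta_r-L_r\nu_r)=(P_r^*-P_r)-\Phi_r(P_r^*-P_r)\Phi_r^T,
\]
so that $P_r\preceq P_r^*$. The feasible set contains the \emph{attack-free coupling}, in which $\nu$, $\eta_r$ and $P_r\succ0$ are the innovation, the update and the error covariance of the Kalman predictor on all sensors.

\begin{theorem}[\textbf{Exact error region}]\label{thm:region}
If the sparse detectability condition fails, no $D$ is achievable. If it holds, $D$ is achievable if and only if
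\begin{equation}\label{eq:region}
\sum_{r\in T}\lambda_rD_r\ge V_T(\lambda)
\end{equation}
for every nonempty $T\subseteq\cS$ and every probability vector $\lambda$ on $T$. In particular, the optimal worst-case prediction error is $\max_{T,\lambda}V_T(\lambda)$.
\end{theorem}

The first assertion is the Gaussian counterpart of \cite[Theorem~1]{NM}; the new part is \eqref{eq:region}. Under sparse observability the series in \eqref{eq:V} vanishes, and the region reduces to $D_r\ge P_{opt,r}$ for all $r$. In general it can be smaller.

\begin{example}
Let $n=1$, $0<|A|<1$, $p=2$, $c_1=c_2=1$ and $k=1$. Put $\Sigma=\sigma_w^2/(1-A^2)$. For $T=\{\{1\},\{2\}\}$, take $P_1=P_2=P_{opt,\{1\}}$ and $(\eta_2,\nu_2)=-(\eta_1,\nu_1)$. At $\lambda=(\frac12,\frac12)$ the objective in \eqref{eq:V} is $P_1+(\Sigma-P_1)=\Sigma$. The predictor $\hat x=0$ attains this value. So the optimal worst-case error is $\Sigma$, which exceeds every $P_{opt,r}$.
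\end{example}

Our last result concerns computation. Let $A$ be stable, with stationary state covariance $\Sigma$, and put
\[
\Lambda=\max\{2,n,p,\|C\|,\|\Sigma\|,\sigma_v,\sigma_v^{-1},\sigma_w^{-1}\},\qquad \gamma=\min_{|I|=p-2k}\sigma_{\min}(O_I).
\]
We write $\tO(X)$ for a quantity of norm at most $(\Lambda\log N)^cX$, where $c$ is an absolute constant.

\begin{theorem}[\textbf{Polynomial time}]\label{thm:poly}
Let $A$ be stable, let $\Pi=\Sigma$, and assume the sparse observability condition. For $N\ge3$, there is a causal predictor that uses $\tO(1)$ arithmetic operations per step and satisfies
\[
\Reg\le\tO\big((1+\gamma^{-1})\sqrt N\big)
\]
with probability at least $1-1/N$, for every good set and every attack.
\end{theorem}

Theorems~\ref{thm:imp}--\ref{thm:poly} are proved for prediction only. The algorithms for Theorems~\ref{thm:ach} and~\ref{thm:region} enumerate $\cS$. We do not know whether polynomial time is possible with logarithmic regret, or for general unstable systems.

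\section{Secure state estimation: sparse observable systems}\label{sec:obs}
This section proves Theorem~\ref{thm:ach}. We treat prediction and filtering together; for prediction, replace every $\bar L_r$ below by zero. Let $M=|\cS|$.

\paragraph*{Additional notation}
We first form a rough estimate by the selection rule of \cite{Chong}. Let $x^\circ(t)=\hat x_r(t)$ for a set $r$ that minimizes $\max_{r'}|\hat x_r(t)-\hat x_{r\cap r'}(t)|$. Comparing $\hat x_r$ and $\hat x_s$ through $\hat x_{r\cap s}$ gives $|x^\circ-\hat x_s|\le2\max_{r'}|\hat x_s-\hat x_{s\cap r'}|$. Hence
\begin{equation}\label{eq:rough}
|x(t)-x^\circ(t)|\le5\max_{r'}|x(t)-\hat x_{s\cap r'}(t)| .
\end{equation}
The errors on the right involve only good sensors, so they are Gaussian with bounded covariance.

For $I=r\cap r'$, put $z_I(t)=O_I^\dagger Y_I(t)$. If $I\subseteq s$, then
\[
z_I(t)=x(t)+\xi_I(t),
\]
where $\xi_I(t)$ is a fixed linear function of $w$ and $v_I$ at times $t,\dots,t+n-1$. Let $\Omega_I\in\R^{n\times p}$ be the coefficient of $y(t)$ in $z_I(t)$; its columns outside $I$ are zero.

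The algorithm has parameters $b=K_1\sqrt{\log N}$, $B=K_2b$ and $\alpha=1/(K_3B^2)$, where $K_1,K_2,K_3$ are large constants chosen in this order. Let $\sigma_b^2$ be the variance of $\mathcal N(0,\sigma_v^2)$ conditioned on $[-b,b]$, and put
\[
\beta_{rr'}=\sigma_b^2\tr\big((\bar L_{r'}-\bar L_r)^T\Omega_{r\cap r'}\big).
\]
Let $[\,\cdot\,]_t$ be the projection onto the ball of radius $B$ about $x^\circ(t)$. Let $\tilde y_i(t)$ be the projection of $y_i(t)$ onto the interval of radius $B$ about $c_i^Tx^\circ(t)$.

\paragraph*{Secure state estimation algorithm}
Algorithm~\ref{alg:bet} is a multiplicative weights method, and its analysis uses the curvature of the squared loss as in prediction with expert advice \cite{CBL}. The difference is that no loss is observed and no single measurement can be trusted. Each pair $r,r'$ is therefore compared using only the sensors in $r\cap r'$.

\begin{algorithm}[ht]
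\caption{\textsc{Causal estimation -- sparse observable case}}\label{alg:bet}
\begin{algorithmic}[1]
\STATE Set $q_r(t)=1/M$ for $r\in\cS$ and $t_1\le t<t_1+n$.
\STATE At time $t\in G$, form the candidates $a_r=[\hat x_r(t)]_t+\bar L_r\big(\tilde y(t)-C[\hat x_r(t)]_t\big)$ and output $\hat x(t)=\sum_rq_r(t)a_r$.
\STATE Once $y(t+n-1)$ has arrived, use the candidates of time $t$ to compute
\[
g_{rr'}=2\Big\langle a_{r'}-a_r,\ \frac{a_r+a_{r'}}4+\frac{\hat x(t)}2-[z_{r\cap r'}(t)]_t\Big\rangle+2\beta_{rr'},\qquad g_r=\sum_{r'}q_{r'}(t)g_{rr'} .
\]
\STATE Set $q_r(t+n)=q_r(t)(1+\alpha g_r)$.
\end{algorithmic}
\end{algorithm}

\paragraph*{Performance analysis}
All candidates lie within $KB$ of $x^\circ(t)$. So if $q(t)$ is a probability vector, then $|g_{rr'}|\le KB^2$, and $|\alpha g_r|\le1/2$ for large $K_3$. Since $g_{rr'}=-g_{r'r}$, we also have $\sum_rq_rg_r=0$. By induction, every $q(t)$ is a positive probability vector. It is $\cF_t$-measurable.

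Let $\cE$ be the event that $|x(t_1)-\hat x_{s\cap r}(t_1)|\le b$ for all $r$, and that all coordinates of $w(t)$ and $v_s(t)$ lie in $[-b,b]$ for $t_1\le t<t_1+N+n$. Choose $K_1$ so that $\Pb(\cE^c)\le N^{-2}$. On $\cE$, stability of the matrices $\Phi_{s\cap r}$ and \eqref{eq:rough} show that $x-\hat x_{s\cap r}$, $x-x^\circ$ and $\xi_{s\cap r}$ have norm at most $Kb$ throughout $G$. Choose $K_2$ so that, on $\cE$, the projections do not change $\hat x_s$, $y_s$ or any $z_{s\cap r}$. Then $a_s=\hat x^{\rm or}(t)$ on $\cE$.

We now work under $\Pb(\cdot\mid\cE)$, and write $\E_t$ for conditional expectation given $\cF_t$ under this law. The event $\cE$ is the intersection of an event in $\cF_t$ with symmetric constraints on individual noise coordinates from time $t$ on. These coordinates therefore remain centered, mutually independent, and independent of $\cF_t$. Moreover, $a_r$ is an $\cF_t$-measurable vector plus $\sum_{i\in s}\bar L_{r,i}v_i(t)$, where $\bar L_{r,i}$ is the $i$th column of $\bar L_r$. It follows that
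\begin{equation}\label{eq:beta}
\E_t\langle a_r-a_s,\xi_{s\cap r}(t)\rangle=\beta_{sr}.
\end{equation}

Fix $t\in G$ and put
\[
\rho=|\hat x-x|^2-|a_s-x|^2,\qquad W=\sum_rq_r|a_r-a_s|^2=|\hat x-a_s|^2+\sum_rq_r|a_r-\hat x|^2 .
\]
Expanding squares gives
\[
2\sum_rq_r\Big\langle a_r-a_s,\frac{a_r+a_s}2-x\Big\rangle=\rho+\sum_rq_r|a_r-\hat x|^2,\qquad
2\sum_rq_r\langle a_r-a_s,\hat x-x\rangle=\rho+|\hat x-a_s|^2 .
\]
Averaging these two identities, we obtain
\[
g_s=\rho+\frac W2-\omega,\qquad \omega=2\sum_rq_r\big(\langle a_r-a_s,\xi_{s\cap r}\rangle-\beta_{sr}\big).
\]
By \eqref{eq:beta}, $\E_t\omega=0$. The Cauchy--Schwarz inequality gives $(\rho+W/2)^2\le KB^2W$ and $\E_t\omega^2\le KB^2\E_tW$. Also $W$ and $|\omega|$ are at most $KB^2$. Thus $\E_t(W^2+\omega^2+g_s^2)\le KB^2\E_tW$.

Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$,
\[
\alpha\rho-\log(1+\alpha g_s)\le X:=-\frac{\alpha W}2+\alpha\omega+\alpha^2g_s^2 .
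\]
For large $K_3$ we have $|X|\le1$, and then
\[
\E_te^X\le1+\E_tX+\E_tX^2\le1+\Big(-\frac\alpha2+K\alpha^2B^2\Big)\E_tW\le1 .
\]
Both $\rho$ and $g_s$ are $\cF_{t+n}$-measurable. Along each residue class of $G$ modulo $n$, the process $\exp\big(\alpha\sum_{t'<t}\rho(t')\big)/q_s(t)$, with the sum taken over that class, is therefore a supermartingale starting at $M$. As $q_s\le1$, the regret $R$ of each class satisfies $\E[e^{\alpha R}\mid\cE]\le M$. By convexity,
\[
\E\big[e^{\alpha\Reg/n}\mid\cE\big]\le M .
\]
Since $n/\alpha\le K\log N$, Markov's inequality gives the tail bound of Theorem~\ref{thm:ach}, and Jensen's inequality gives $\E[\Reg\mid\cE]\le K\log N$.

Finally, $|x-\hat x|\le KB+|x-x^\circ|$ always holds. By \eqref{eq:rough} and the Cauchy--Schwarz inequality, the contribution of $\cE^c$ to $\E\,\Reg$ is at most $KNB^2\,\Pb(\cE^c)^{1/2}\le K\log N$. This proves Theorem~\ref{thm:ach}.

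\section{Secure state estimation: general systems}\label{sec:general}
Without sparse observability, two hypotheses can disagree forever in directions that their common sensors do not see. The problem then resembles a repeated game with one informed player \cite{AM}, and our proof follows the pattern of that theory. The adversary uses attacks that reveal nothing about $s$ within $T$, and the estimator uses Blackwell's approachability rule \cite{Blackwell}. Discarding filters with large residues, and bounding the disagreement of the others through detectability, are ideas from \cite{NM}.

\paragraph*{Additional notation}
Assume sparse detectability. Fix $\epsilon>0$ and a vector $D$ satisfying \eqref{eq:region}. In this section $B=\log N$ and $\ell=\lceil\sqrt N\rceil$. Define the residues $u_r=y_r-C_r\hat x_r$ and the disagreements $d_{rr'}=\hat x_r-\hat x_{r'}$, and set them to zero at negative times. For any outputs, with $I=r\cap r'$,
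\begin{equation}\label{eq:id}
d_{rr'}(t+1)=Ad_{rr'}(t)+L_ru_r(t)-L_{r'}u_{r'}(t),\qquad C_Id_{rr'}=(u_{r'})_I-(u_r)_I,\qquad d_{rr'}=d_{rr''}-d_{r'r''}.
\end{equation}
For each nonempty $T\subseteq\cS$, fix a member $r_T$ and put $f_T(t)=\big(u_r(t-1),d_{rr'}(t)\big)_{r,r'\in T}$. We use predictors of the form
\begin{equation}\label{eq:fir}
\hat x(t)=\hat x_{r_T}(t)+\sum_{j\ge0}H_jf_T(t-j),
\end{equation}
where only finitely many matrices $H_j$ are nonzero. Appendix~\ref{app:ach} assigns such an $H=H(T,\lambda)$ to every $T$ and $\lambda$, from a finite list that does not depend on $N$.

A guess $e^r(t)$ for $x(t)-\hat x_r(t)$ determines the noise $\psi^r=(w^r,v^r)$ that would have produced it:
\begin{equation}\label{eq:noise}
w^r(t)=e^r(t+1)-Ae^r(t)+L_ru_r(t),\qquad v^r(t)=u_r(t)-C_re^r(t).
\end{equation}
Let $\avg$ denote the average over a block of $\ell$ consecutive times. Given $T$, an \emph{explanation} of $r\in T$ is a sequence $e^r$, defined on the block and at the next time, such that $|e^r(t)|\le B$ and all entries of
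\begin{equation}\label{eq:test}
\avg\psi^r(t)\psi^r(t)^T-\mathrm{diag}(\sigma_w^2\mathbf I,\sigma_v^2\mathbf I),\qquad \avg\psi^r(t)e^r(t)^T,\qquad \avg\psi^r(t)f_T(t-j)^T\quad(0\le j\le\log N)
\end{equation}
have absolute value at most $N^{-1/8}$.

\paragraph*{Secure state prediction algorithm}
Algorithm~\ref{alg:gen} keeps the sets that can be explained, and favors those whose error may have exceeded its target. The explanations form a compact set that depends semialgebraically on the data, so the maximum in Step~5 exists and is measurable. The algorithm is analyzed in Appendix~\ref{app:ach}, and the matching attacks are built in Appendix~\ref{app:conv}.

\begin{algorithm}[ht]
\caption{\textsc{Causal prediction -- general case}}\label{alg:gen}
\begin{algorithmic}[1]
\STATE Set $T=\cS$ and $b_r=0$ for all $r$. If $T$ ever becomes empty, output zero from then on.
\STATE Start a block. Take $\lambda$ proportional to the positive parts $(b_r^+)_{r\in T}$, or uniform if they all vanish. During the block, predict by \eqref{eq:fir} with $H=H(T,\lambda)$.
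\STATE As soon as $|u_r(t)|>B$ for some $r\in T$, delete all such $r$ from $T$ and go to Step~2.
\STATE After $\ell$ steps, delete every $r\in T$ that has no explanation. If any was deleted, go to Step~2.
\STATE Call the block \emph{complete}. For $r\in T$, let $E_r$ be the maximum of $\avg|e^r+\hat x_r-\hat x|^2$ over all explanations of $r$. Add $E_r-D_r-3\epsilon$ to $b_r$ and go to Step~2.
\end{algorithmic}
\end{algorithm}

\section{Secure state estimation: polynomial time}\label{sec:poly}
To optimize a linear predictor we need two things: the correlations among the outputs, which we observe, and their correlations with the state, which we do not. For a good sensor the latter are known from the model. If an attacked sensor departs from these values, sparse observability makes the departure visible to more than $k$ good sensors. A good sensor, in contrast, can be accused by at most $k$ sensors. A vote therefore removes the harmful sensors, much as in the high-degree rule for vertex cover \cite{Buss}. The sensors that remain are safe to use even if some of them are attacked.

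\paragraph*{Additional notation}
Let $h=\lceil\Lambda^3\log(\Lambda^3N^2)\rceil$. The thresholds $B=\tO(1)$ and $\Theta=\tO(\sqrt N)$ are fixed in Appendix~\ref{app:poly} and do not depend on $\gamma$. Let $f_i(t)\in\R^h$ list $y_i(t-1),\dots,y_i(t-h)$, each clipped to $[-B,B]$, with zeros at negative times. Put $U_i=[A\Sigma c_i,\dots,A^h\Sigma c_i]$. This is the stationary value of $\E\,x(t)f_i(t)^T$ without attack or clipping. Let $f$ stack the $f_i$, and write $U=[U_1,\dots,U_p]$ and $H=[H_1,\dots,H_p]$ with $H_i\in\R^{n\times h}$.

\paragraph*{Secure state prediction algorithm}
Algorithm~\ref{alg:poly} combines the vote with online gradient descent \cite{Zinkevich} on the convex functions $\varphi_t(H)=|Hf(t)|^2-2\tr(UH^T)$. Each step takes $\tO(1)$ operations. The analysis is in Appendix~\ref{app:poly}.

\begin{algorithm}[ht]
\caption{\textsc{Causal prediction -- stable case}}\label{alg:poly}
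\begin{algorithmic}[1]
\STATE Start from $H(0)=0$. At time $t$, output $\hat x(t)=H(t)f(t)$.
\STATE On receiving $y(t)$, update, for all sensors $i$ and $j$, the running sum
\[
S_{ji}(t-n+1)=\sum_{0\le t'\le t-n+1}\big(Y_j(t')f_i(t')^T-O_jU_i\big)H_i(t')^T .
\]
\STATE Discard sensor $i$ permanently if $\|S_{ji}(t-n+1)\|_F>\Theta$ for more than $k$ sensors $j$.
\STATE Let $H(t+1)$ be the projection of $H(t)-N^{-1/2}\nabla\varphi_t(H(t))$ onto
$\{H:\|H\|_F\le\Lambda^2,\ H_i=0\text{ for discarded }i\}$.
\end{algorithmic}
\end{algorithm}

\appendices

\section{Algorithm~\ref{alg:gen}: performance analysis}\label{app:ach}
We prove that \eqref{eq:region} is sufficient. Here and in Appendix~\ref{app:poly} we use a standard tail bound.

\begin{lemma}\label{lem:mart}
If martingale differences $X_1,\dots,X_m$ satisfy $\E[e^{|X_j|/\sigma}\mid\text{past}]\le2$, then $\Pb\big(|\sum_jX_j|>(1+a)\sigma\sqrt m\big)\le2e^{-a}$ for all $a\ge0$.
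\end{lemma}
\begin{IEEEproof}
For $|\theta|\le1/\sigma$, the exponential series gives $\E[e^{\theta X_j}\mid\text{past}]\le1+\theta^2\sigma^2$. Take $\theta=\pm1/(\sigma\sqrt m)$ and apply Markov's inequality.
\end{IEEEproof}

\emph{Step 1: deterministic bounds.}
By detectability, for each $I=r\cap r'$ there is a matrix $\Psi$ such that $A-\Psi C_I$ is stable. By \eqref{eq:id}, $d_{rr'}$ is the state of a system with this stable matrix, driven by $u_r$ and $u_{r'}$. Step~3 of the algorithm thus ensures that $|f_T(t')|\le KB$ for all $t'\le t$ whenever $T$ is in use at time $t$.

Next, \eqref{eq:noise} gives $e^r(t+1)=\Phi_re^r(t)+w^r(t)-L_rv^r(t)$. In a complete block, $\avg|\psi^r|^2\le K$ by \eqref{eq:test}. Since $B^2/\ell$ is bounded, the two stable recursions bound the mean squares of $e^r$, then of $u_r=C_re^r+v^r$, and then of $d_{rr'}$. So for any choice of explanations in a complete block, the vector $Z(t)=(e^r(t),u_r(t),d_{rr'}(t))_{r,r'\in T}$ satisfies
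\begin{equation}\label{eq:K0}
|Z(t)|\le KB,\qquad \avg|Z|^2\le K_0,
\end{equation}
where $K_0$ depends only on the system and $k$.

\emph{Step 2: the stationary problem.}
Let $\cK_T$ be the set of autocovariance sequences $\Gamma$ of centered, wide-sense stationary processes $(Z(t))_{t\in\mathbb Z}$ with the following properties:
\begin{itemize}
\item $\E|Z(t)|^2\le K_0$, and the identities \eqref{eq:id} hold;
\item for each $r\in T$, the vector $\psi^r(t)$ defined by \eqref{eq:noise} has covariance $\mathrm{diag}(\sigma_w^2\mathbf I,\sigma_v^2\mathbf I)$, and is orthogonal to $e^r(t)$ and to $f_T(t-j)$ for all $j\ge0$.
\end{itemize}
These are closed convex conditions on the positive semidefinite sequence $\Gamma$. Hence $\cK_T$ is convex, and compact under entrywise convergence. We enlarge $K_0$ so that $\cK_T$ contains the attack-free steady state. Define
\[
J(\lambda,H,\Gamma)=\sum_{r\in T}\lambda_r\,\E\Big|e^r(t)+d_{rr_T}(t)-\sum_jH_jf_T(t-j)\Big|^2 .
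\]

\begin{lemma}\label{lem:stat}
For every $\Gamma\in\cK_T$, we have $\inf_HJ(\lambda,H,\Gamma)\le V_T(\lambda)$.
\end{lemma}
\begin{IEEEproof}
Take $Z$ Gaussian. Let $\cH_t$ be the closed linear span of the coordinates of $f_T(t-j)$, $j\ge0$. Let $\mu_r(t)$ be the coordinatewise projection of $e^r(t)$ onto $\cH_t$. Put $\tilde x_r=e^r-\mu_r$ and $P_r=\Cov\tilde x_r(t)$, and define
\begin{align*}
\nu_r(t)&=u_r(t)-C_r\mu_r(t)=C_r\tilde x_r(t)+v^r(t),\\
\eta_r(t)&=\mu_r(t+1)-A\mu_r(t)+L_ru_r(t)=A\tilde x_r(t)+w^r(t)-\tilde x_r(t+1).
\end{align*}
The first expressions show that both vectors lie in $\cH_{t+1}$, so they are orthogonal to $\tilde x_r(t+1)$. The second expressions show that they are orthogonal to $\cH_t$. Also $\psi^r(t)$ is orthogonal to $\tilde x_r(t)$. Computing the covariance of $(\eta_r(t)+\tilde x_r(t+1),\nu_r(t))$ in two ways gives \eqref{eq:c1}.

Let $I=r\cap r'$ and $\Delta_{rr'}=d_{rr'}+\mu_r-\mu_{r'}$. By \eqref{eq:id},
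\[
\Delta_{rr'}(t+1)=A\Delta_{rr'}(t)+\eta_r(t)-\eta_{r'}(t),\qquad C_I\Delta_{rr'}(t)=(\nu_{r'}(t))_I-(\nu_r(t))_I .
\]
In the second identity, the left side lies in $\cH_t$ and the right side is orthogonal to $\cH_t$. Both sides therefore vanish, and the $\nu_r$ are restrictions of one vector $\nu$. Projecting $C_I\Delta_{rr'}(t+j)=0$ onto $\cH_t$ gives $C_IA^j\Delta_{rr'}(t)=0$ for all $j\ge0$. Thus $\Delta_{rr'}(t)\in\cU_I$ for all $t$, and the first identity gives \eqref{eq:c2}. We have obtained a coupling of $T$.

The vectors $\eta_r(t)-\eta_{r'}(t)$ at different times are orthogonal, and $A$ is stable on $\cU_I$. Hence $\E|\Delta_{rr'}|^2=\sum_{j\ge0}\E|A^j(\eta_r-\eta_{r'})|^2$. The sums $\sum_jH_jf_T(t-j)$ are dense in $\cH_t^n$, so they approximate $\sum_r\lambda_r(\mu_r(t)+d_{rr_T}(t))$. For this vector, the value of $J$ is
\[
\sum_r\lambda_r\tr P_r+\frac12\sum_{r,r'}\lambda_r\lambda_{r'}\E|\Delta_{rr'}|^2\le V_T(\lambda).
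\]
\end{IEEEproof}

\emph{Step 3: choice of the predictors.}
Fan's minimax theorem \cite{Fan} gives $\inf\max=\max\inf$ for a function that is convex in the minimized variable, ranging over a convex set, and concave and continuous in the maximized variable, ranging over a compact convex set. It applies to $J$, which is convex in $H$ and affine and continuous in $\Gamma$. By Lemma~\ref{lem:stat} and \eqref{eq:region}, for each $\lambda$ there is an $H$ with $\max_\Gamma J(\lambda,H,\Gamma)\le\sum_r\lambda_rD_r+\epsilon$. For fixed $H$, both sides are continuous in $\lambda$. By compactness of the simplex, we can select $H(T,\lambda)$ measurably from a finite list so that
\begin{equation}\label{eq:design}
J(\lambda,H(T,\lambda),\Gamma)\le\sum_{r\in T}\lambda_rD_r+2\epsilon\qquad\text{for all }\Gamma\in\cK_T .
\end{equation}
In the rest of this appendix, constants may also depend on $\epsilon$ and $D$.

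\emph{Step 4: complete blocks.}
We claim that for all large $N$, every complete block satisfies
\begin{equation}\label{eq:half}
\sum_{r\in T}\lambda_r(E_r-D_r-3\epsilon)\le0 .
\end{equation}
Suppose not, and take violating blocks with $N\to\infty$, together with maximizing explanations. Extend $Z$ by zero outside the block, and put $\Gamma_N(j)=\ell^{-1}\sum_tZ(t+j)Z(t)^T$. This sequence is positive semidefinite, and it is bounded by \eqref{eq:K0}. Along a subsequence, $T$ and $H$ are constant and $\Gamma_N$ converges entrywise to some $\Gamma$. By Step~1, the extension by zero changes each block average of products with fixed lags by $O(B^2/\ell)=o(1)$. Hence \eqref{eq:id} and \eqref{eq:test} imply that $\Gamma\in\cK_T$, and $\sum_r\lambda_rE_r=J(\lambda,H,\Gamma)+o(1)$. This contradicts \eqref{eq:design}.

Let $g$ be the increment of $b=(b_r)_{r\in T}$ after a complete block. Then $|g|\le K$ by Step~1, and $\langle b^+,g\rangle\le0$ by \eqref{eq:half}. So
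\[
|(b+g)^+|^2\le|b^++g|^2\le|b^+|^2+K .
\]
Deleting coordinates cannot increase $|b^+|$. Therefore $b_r\le K\sqrt{N/\ell}$ for every surviving $r$.

\emph{Step 5: the good set survives.}
Take $e^s=x-\hat x_s$, so that $\psi^s=(w,v_s)$. The vectors $e^s(t)$ and $u_s(t)$ are Gaussian with bounded covariance. With probability $1-o(1)$, their norms are at most $B$ for all $t\le N$.

Each entry in \eqref{eq:test} is then an average either of centered i.i.d.\ products of Gaussians, or of fresh Gaussian noise times an $\cF_t$-measurable factor. Clip these factors at $KB$; by Step~1 this changes none of the entries that the algorithm tests. Apply Lemma~\ref{lem:mart} with $a=\log^2N$, and take a union bound over all starting times, lags and coordinates. With probability $1-o(1)$, uniformly over attacks, all entries are at most $KN^{-1/4}\log^3N$, which is below $N^{-1/8}$ for large $N$.

On this event $s$ is never deleted, and the true average error in each complete block is at most $E_s$. There are at most $|\cS|+1$ other blocks, and the squared error in them is at most $KB^2$ per step. The total squared error is thus at most
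\[
N(D_s+3\epsilon)+K\ell\sqrt{N/\ell}+KB^2\ell=N(D_s+3\epsilon)+o(N).
\]
As $\epsilon$ was arbitrary, $D$ is achievable.

\section{Theorem~\ref{thm:region}: impossibility}\label{app:conv}
Let $D$ be achievable. Choose predictors that satisfy \eqref{eq:crit} with $\epsilon=\epsilon_N\to0$ and $\delta=\delta_N\to0$. Their failure probabilities still tend to zero if the law of $x(0)$ is replaced by any other nondegenerate Gaussian law. Indeed, for a given attack rule, this multiplies the law of the whole process by a fixed integrable function of $x(0)$.

\emph{Without sparse detectability.}
Some $\cU_{r\cap r'}$ contains a real invariant line or plane on which $A$ is similar to an orthogonal matrix times a scalar of modulus at least one. Pick $z$ in it with $\inf_t|A^tz|>\sqrt{D_r}+\sqrt{D_{r'}}+1$, and put $x'(t)=x(t)+A^tz$. Let the sensors in $r$ report $c_i^Tx+v_i$, those in $r'$ report $c_i^Tx'+v_i$, and the others report zero. The first two rules agree on $r\cap r'$. These outputs arise from an attack with state $x$ and good set $r$, and also from one with state $x'$ and good set $r'$. So both guarantees hold with probability $1-o(1)$, which contradicts the triangle inequality.

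\emph{With sparse detectability.}
Fix $T$, $\lambda$ and a coupling of $T$. We must show that its objective value in \eqref{eq:V} is at most $\sum_r\lambda_rD_r$. The program is linear in $((P_r),\Cov\zeta)$. By mixing in a small multiple of the attack-free coupling, we may assume that every $P_r$ is positive definite.

Let $\zeta(0),\zeta(1),\dots$ be independent copies of $\zeta$, and define
\begin{equation}\label{eq:fake}
m_r(0)=0,\qquad m_r(t+1)=Am_r(t)+\eta_r(t),\qquad y_i(t)=c_i^Tm_r(t)+\nu_i(t)\quad(i\in r\in T).
\end{equation}
All other sensors report zero. By \eqref{eq:c2}, $m_r-m_{r'}\in\cU_{r\cap r'}$, so $y_i$ does not depend on the choice of $r$.

Fix $s\in T$ and let $x(0)\sim\mathcal N(0,P_s)$. We show that an attack with good set $s$ produces \eqref{eq:fake}. Let $\chi\sim\mathcal N(0,P_s)$ be independent of $\zeta$. At time $t$ the adversary knows $\tilde x(t)=x(t)-m_s(t)$, $w(t)$ and $v_s(t)$. It draws $(\zeta(t),\chi(t))$ from the conditional law of $(\zeta,\chi)$ given
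\begin{equation}\label{eq:cond}
(\eta_s+\chi,\ \nu_s)=\big(A\tilde x(t)+w(t),\ C_s\tilde x(t)+v_s(t)\big),
\end{equation}
and sets the attacked outputs according to \eqref{eq:fake}. This uses no future noise. By \eqref{eq:cond}, the good outputs also satisfy \eqref{eq:fake}, and $\tilde x(t+1)=\chi(t)$.

Suppose $\tilde x(t)\sim\mathcal N(0,P_s)$ is independent of $\zeta(0),\dots,\zeta(t-1)$. By \eqref{eq:c1}, the right side of \eqref{eq:cond} then has the same law as the left side, and it is independent of the earlier $\zeta$'s. So $(\zeta(t),\chi(t))$ has the law of $(\zeta,\chi)$ and is independent of them too. By induction, the supposition holds for all $t$, and the $\zeta(t)$ are i.i.d. Their law does not depend on $s$.

Let $\check x(t)$ be any function of $\zeta(0),\dots,\zeta(t-1)$ and of independent randomness. In scenario $s$, its mean squared error is $\tr P_s+\E|m_s(t)-\check x(t)|^2$. Writing $\E^{(s)}$ for expectation in scenario $s$, we get
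\begin{equation}\label{eq:lb}
\sum_{s\in T}\lambda_s\E^{(s)}|x(t)-\check x(t)|^2\ge\sum_r\lambda_r\tr P_r+\frac12\sum_{r,r'}\lambda_r\lambda_{r'}\E|m_r(t)-m_{r'}(t)|^2 .
\end{equation}
As $t\to\infty$, the right side tends to the objective value of the coupling.

It remains to pass from probability to expectation. Let $\bar m=\sum_r\lambda_rm_r$ and $g=N^{-1}\sum_{t<N}|x-\bar m|^2$. In each scenario $x(t)-\bar m(t)$ is centered Gaussian with bounded covariance, so $\E^{(s)}g^2\le K$. Fix $\vartheta>4\max_rD_r+4$. Let $\check x(t)=\hat x(t)$ as long as $\sum_{t'\le t}|\hat x(t')-\bar m(t')|^2\le\vartheta N$, and switch to $\check x(t)=\bar m(t)$ once this fails.

The average error of $\check x$ never exceeds $2\vartheta+2g$. If $\hat x$ meets its guarantee and $\epsilon_N\le1$, a switch forces $\vartheta<2(D_s+\epsilon_N)+2g$, and hence $g>\vartheta/4$. So when the guarantee is met, the average error of $\check x$ is at most $D_s+\epsilon_N+g\mathbf 1\{g>\vartheta/4\}$. It follows that its expectation in scenario $s$ is at most $D_s+K/\vartheta+o(1)$. Average \eqref{eq:lb} over $t<N$, and let $N\to\infty$ and then $\vartheta\to\infty$. This gives \eqref{eq:region} and completes the proof of Theorem~\ref{thm:region}.

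\section{Algorithm~\ref{alg:poly}: performance analysis}\label{app:poly}
\emph{Step 1: the comparator.}
We have $\sigma_w^2\mathbf I\preceq P_s^*\preceq\Sigma$ and $\sigma_w^2/\|\Sigma\|\ge\Lambda^{-3}$. The equation $\Sigma=A\Sigma A^T+\sigma_w^2\mathbf I$ and \eqref{eq:lyap} give $A\Sigma A^T\preceq(1-\Lambda^{-3})\Sigma$ and $\Phi_sP_s^*\Phi_s^T\preceq(1-\Lambda^{-3})P_s^*$. Thus $\|A^j\|^2$ and $\|\Phi_s^j\|^2$ are at most $\Lambda^3(1-\Lambda^{-3})^j$, which is at most $N^{-2}$ for $j\ge h$.

Let $H^*$ apply the matrix $\Phi_s^{j-1}L_s$ to $y_s(t-j)$ for $1\le j\le h$, and vanish on the attacked sensors. Iterating \eqref{eq:lyap} gives $\sigma_v^2\|H^*\|_F^2\le\tr P_s^*$, so $\|H^*\|_F\le\Lambda^2$.

Choose $B=\tO(1)$ so that, with probability at least $1-1/(2N)$, all $|x(t)|$ and $|y_i(t)|$ with $i\in s$ and $t<N$ are at most $B$. On this event no good output is clipped, and $\hat x_s(t)=\tO(1)$. Setting $\hat x_s=0$ at negative times, we then have
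\begin{equation}\label{eq:trunc}
\hat x_s(t)-H^*f(t)=\Phi_s^h\hat x_s(t-h)=\tO(1/N).
\end{equation}

\emph{Step 2: concentration.}
Define
\[
\Xi_i(t)=\sum_{0\le t'\le t}\big(x(t')f_i(t')^T-U_i\big)H_i(t')^T ,
\]
and define $\Xi_i^*$ in the same way with $H_i^*$ in place of $H_i(t')$. We claim that for a suitable $\Theta=\tO(\sqrt N)$, the following holds with probability at least $1-1/N$. The event of Step~1 occurs, and for all $t<N$ and $j\in s$,
\begin{align}
\|S_{ji}(t)-O_j\Xi_i(t)\|_F&\le\Theta/2&&\text{for all }i,\label{eq:p1}\\
\|O_j\Xi_i(t)\|_F\le\Theta/2,\qquad\|\Xi_i^*(t)\|_F&\le\Theta&&\text{for }i\in s.\label{eq:p2}
\end{align}

The matrix in \eqref{eq:p1} is the sum of the terms $(Y_j(t')-O_jx(t'))(H_i(t')f_i(t'))^T$. The first factor is centered Gaussian with covariance $\tO(1)$; it is independent of $\cF_{t'}$ and $\cF_{t'+n}$-measurable. The second factor is $\cF_{t'}$-measurable and always $\tO(1)$. Apply Lemma~\ref{lem:mart} to each entry and each residue class modulo $n$.

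For \eqref{eq:p2}, note that $H(t+1)-H(t)=\tO(N^{-1/2})$ except at the at most $p$ times when a sensor is discarded. So the total variation of $H$ is $\tO(\sqrt N)$. On the event of Step~1, we may therefore drop the first $2h$ terms of $\Xi_i$ and replace $H_i(t')$ by $H_i(t'-2h)$, at a total cost of $\tO(\sqrt N)$.

Now split $x(t')$ and the unclipped $f_i(t')$ into two parts. The first parts $x'$ and $f'$ are driven by the noise at times $t'-2h,\dots,t'-1$. The remainders are linear functions of $x(t'-2h)$ with coefficients $\tO(1/N)$. Hence $\E\,x'f'^T=U_i+\tO(1/N)$, and replacing every $xf_i^T-U_i$ by $x'f'^T-\E\,x'f'^T$ costs $\tO(1)$ in total. This new factor is centered, $\cF_{t'}$-measurable and independent of $\cF_{t'-2h}$, whereas $H_i(t'-2h)$ is $\cF_{t'-2h}$-measurable. So Lemma~\ref{lem:mart} applies, with $\sigma=\tO(1)$, to each residue class modulo $2h$. The same argument covers $\Xi_i^*$. A union bound over $t$, $i$, $j$, the entries and the classes proves the claim. We assume this event from now on.

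\emph{Step 3: the vote.}
By \eqref{eq:p1} and \eqref{eq:p2}, $\|S_{ji}\|_F\le\Theta$ whenever $i,j\in s$. So no good sensor is discarded, and $H^*$ always remains feasible.

Let $i$ be any sensor, and let $t<N$ be the last time at which a prediction is made with $i$ not yet discarded. Then $\|S_{ji}(t-n)\|_F\le\Theta$ for at least $p-k$ sensors $j$, of which at least $p-2k$ are good. For these, \eqref{eq:p1} gives $\|O_j\Xi_i(t-n)\|_F\le2\Theta$. By the definition of $\gamma$, we get $\|\Xi_i(t-n)\|_F\le2\sqrt p\,\Theta/\gamma$. The next $n$ terms of $\Xi_i$ are $\tO(1)$, and all later terms vanish. Hence
\begin{equation}\label{eq:Xi}
\Xi_i(N-1)=\tO\big((1+\gamma^{-1})\sqrt N\big)\qquad\text{for every sensor }i .
\end{equation}

\emph{Step 4: the regret.}
Projection onto a convex set containing $H^*$ does not increase the distance to $H^*$. Together with the convexity of $\varphi_t$, this gives
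\[
\varphi_t(H(t))-\varphi_t(H^*)\le\frac{\sqrt N}2\Big(\|H(t)-H^*\|_F^2-\|H(t+1)-H^*\|_F^2\Big)+\frac{\|\nabla\varphi_t(H(t))\|_F^2}{2\sqrt N}.
\]
The gradients are $\tO(1)$, so the sum over $t<N$ is at most $\tO(\sqrt N)$. Finally, expanding the squares gives
\[
\sum_{t<N}\Big(|x-H(t)f|^2-|x-H^*f|^2\Big)=\sum_{t<N}\big(\varphi_t(H(t))-\varphi_t(H^*)\big)-2\sum_i\tr\Xi_i(N-1)+2\sum_{i\in s}\tr\Xi_i^*(N-1).
\]
Combining this with \eqref{eq:trunc}, \eqref{eq:p2} and \eqref{eq:Xi} proves Theorem~\ref{thm:poly}.

\end{document}
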